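\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CMOD}{\ensuremath{\mathrm{C{+}MOD}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\cover}{\lessdot}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Short proofs for languages ordered by the subword order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kuske and Zetzsche established four decidability results for
  languages equipped with the subword order, the cover relation,
  regular predicates, and constants. We give simpler proofs of all
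  four, in their full generality. The main tools are a coding of pairs
  of words under which the subword order is a regular language, and a
  word without short periods that fixes the position of an embedding.
  The latter also extends one of the results from regular to
  context-free languages.
\end{abstract}

\section{Introduction}

The (scattered) subwords of a word are obtained by deleting some of its
letters. Simple as this order is, only small fragments of its
first-order theory are decidable. On the set of all words, the
existential theory of the order alone is decidable~\cite{Kus06}, and so
is the two-variable theory with regular predicates~\cite{KarS15}. A
second block of quantifiers or a third variable causes
undecidability~\cite{KarS15}, as does the use of constants in
existential sentences~\cite{HalSZ17}.

Kuske and Zetzsche~\cite{KusZ19} take an arbitrary language $L$ as the
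universe. They study the structure
\[
  \cS_L=(L,\subword,\cover,(K\cap L)_{K\text{ regular}},(w)_{w\in L})\,,
\]
where $\cover$ is the cover relation, in first-order logic with
threshold- and modulo-counting quantifiers ($\CMOD$). Their main result
is that the following four theories are decidable:
\begin{enumerate}
\item the $\CMOD$-theory of $\cS_L$, for $L$ bounded and context-free
  (Theorem~\ref{T-bounded} below);
\item the two-variable $\CMOD$-theory of $\cS_L$, for $L$ regular
  (Theorem~\ref{T-two});
\item the $\Sigma_1$-theory of $(L,\subword)$, for $L$ regular
  (Theorem~\ref{T-existential});
\item the $\Sigma_1$-theory of $(L,\subword,(w)_{w\in L})$, for $L$
  regular such that each letter fills at least a fixed positive
  fraction of almost every word of $L$ (Theorem~\ref{T-constants}).
\end{enumerate}
We reprove all four. Apart from basic facts on automata and grammars,
the proofs use only the classical theorems of Parikh and B\"uchi, and
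these only for the first result.

For the first result, \cite{KusZ19} combines Parikh's theorem with
rational relations and Nivat's theorem, reduces the counting of tuples
to the counting of numbers, and then invokes the decidability of
Presburger arithmetic with modulo counting. We keep Parikh's theorem,
but replace the rational relations by a grammar with one nonterminal.
Counting is handled by a lemma on finite automata, which we prove and
which serves for the second result as well.

For the second result, \cite{KusZ19} splits the pairs of words into six
relations, shows each of them to be unambiguous rational, counts images
by means of weighted automata, and eliminates quantifiers through a
normal form. The case distinction is needed because rational relations
are not closed under Boolean operations. We use \emph{one} coding for
\emph{all} pairs of words, under which every atomic formula becomes a
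regular language. Boolean operations then need no argument, and the
case distinction and the normal form disappear. The coding comes from
the factorisation of incomparable pairs by Karandikar and
Schnoebelen~\cite[Lemma~5.2]{KarS15}, as corrected in~\cite{KusZ19}.
What we add is that a single rule covers comparable and incomparable
pairs alike, so that one can argue as for automatic structures.

For the third result, the task is to embed every finite partial order
into an unbounded regular language. In~\cite{KusZ19}, this takes the
construction of a primitive word, three lemmas leading to a calculus of
prefix-maximal subwords, and an induction with three cases. We borrow
from there the shape of the embedding (optional short factors separated
by long powers) and the observation that a few deletions leave some
factor of a long power intact. The difference is that our repeated word
depends on the partial order and has no short period. An intact copy of
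it then has only one possible position, and comparing positions
finishes the proof.

For the fourth result, we follow~\cite{KusZ19} in substituting short
words for variables. One threshold on the length replaces the separate
elimination of different kinds of literals, and a pigeonhole argument
replaces the refined embedding used there.

Later work has extended the second result to traces~\cite{Kus20} and
has given elementary complexity bounds for two-variable fragments with
fewer predicates~\cite{KarS19,KusS20}. Habermehl and
Kuske~\cite{HabK23} treat the counting of tuples in Presburger
arithmetic. Their theorem could be quoted for the last step of the
first result, but we do not need it. We are not aware of earlier
simplifications of the other proofs in~\cite{KusZ19}.

\section{Preliminaries}

We fix a finite alphabet $\Sigma$. We write $u\subword v$ if $u$ results
from $v$ by deleting letters, and $u\cover v$ if exactly one letter is
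deleted. As in~\cite{KusZ19}, the structure $\cS_L$ carries the
restrictions of these two relations to $L\subseteq\Sigma^*$. We ignore
the trivial case $L=\emptyset$. The language $L$ is \emph{bounded} if
$L\subseteq w_1^*\cdots w_n^*$ for some words $w_1,\dots,w_n$. A
homomorphism is \emph{non-expanding} if it maps each letter to a letter
or to the empty word $\varepsilon$. An automaton is \emph{trim} if each
state lies on an accepting path.

A \emph{counting set} is a subset of $\bN\cup\{\infty\}$ of the form
$\{k,k+1,\dots\}\cup\{\infty\}$, or of the form $p+q\bN$ with $p<q$.
Formulas of $\CMOD$ are built from atomic formulas with $\lnot$,
$\land$, and quantifiers $\exists^C$ for counting sets $C$. The formula
$\exists^Cx\,\varphi$ says that the number of elements $x$ satisfying
$\varphi$ lies in $C$. The usual quantifier $\exists$ is the case
$k=1$. The fragment $\CMOD^2$ has only the variables $x$ and $y$, which
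may be reused. A $\Sigma_1$-sentence has the form
$\exists x_1\cdots\exists x_n\,\psi$ with $\psi$ quantifier-free.

In $\cS_L$, equality is mutual $\subword$. An atomic formula with at
most one variable, such as $w\subword x$ or $x\cover w$, is effectively
equivalent to some $x\in K$ with $K$ regular. In Sections~\ref{S-full}
and~\ref{S-two}, we therefore only consider the atomic formulas
$x\in K$, $x\subword y$, and $x\cover y$, for distinct variables $x$
and $y$.

For $\bar m\in\bN^r$, write the $r$ entries in binary, one per row,
least significant digit first and without superfluous zeros ($0$ is the
empty row). Fill the shorter rows on the right with the symbol
$\diamond$. The resulting sequence of columns is the word
$\bin(\bar m)$ over $\{0,1,\diamond\}^r$. A \emph{Presburger set} is a
subset of $\bN^r$ that is first-order definable in $(\bN,+)$, without
counting quantifiers. We use the following two theorems.
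\begin{itemize}
\item \textbf{Parikh}~\cite{Par66}. If $K\subseteq\{a_1,\dots,a_n\}^*$
  is context-free, then $\{(|w|_{a_1},\dots,|w|_{a_n})\mid w\in K\}$ is
  effectively semilinear, hence effectively a Presburger set. Here
  $|w|_a$ counts the letters $a$ in $w$.
\item \textbf{B\"uchi}~\cite{Buc60}; see also~\cite{BluG00}. If $P$ is a
  Presburger set, then $\bin(P)$ is effectively regular.
\end{itemize}

\section{The $\CMOD$-theory with regular predicates}\label{S-full}

In this section, we evaluate formulas by finite automata that read
codes of assignments. We first describe the method for an arbitrary
coding and then apply it to bounded context-free languages.

\subsection{Counting with finite automata}

Our first lemma is a direct form of the weighted-automata argument
in~\cite[Section~4.2]{KusZ19}, for the only case that we need.

\begin{lemma}\label{L-count}
  Let $R\subseteq\Gamma^*$ be regular, $h\colon\Gamma^*\to\Delta^*$ a
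  non-expanding homomorphism, and $C$ a counting set. Then
  $\{u\in\Delta^*\mid |R\cap h^{-1}(u)|\in C\}$ is effectively regular.
\end{lemma}

\begin{proof}
  Take a deterministic automaton for $R$. For a state $s$, let $N_s(u)$
  be the number of words in $h^{-1}(u)$ that are accepted from $s$. For
  $a\in\Delta$, let $M^a_{s,t}$ be the number of words that lead from
  $s$ to $t$ and consist of letters erased by $h$ followed by one
  letter mapped to $a$. The values $M^a_{s,t}$ and $N_s(\varepsilon)$
  are cardinalities of regular languages, so we can compute them in
  $\bN\cup\{\infty\}$. Cutting a word after its first non-erased letter
  gives
  \[
    N_s(au)=\sum_t M^a_{s,t}\cdot N_t(u)\,,
    \qquad\text{where }0\cdot\infty=\infty\cdot0=0\,.
  \]
  For $k,q\ge1$, let $i\approx j$ if $i=j$, or if $k\le i,j<\infty$ and
  $i\equiv j\pmod q$. This equivalence on $\bN\cup\{\infty\}$ has
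  finitely many classes and respects sums and products. Choose $k$ and
  $q$ such that $C$ is a union of classes. By the equation above, a
  finite automaton reading $u$ from right to left can maintain the
  classes of all the values $N_s(u)$. It accepts if the class for the
  initial state is contained in $C$.
\end{proof}

Consider an injective map $\bar w\mapsto\code{\bar w}$ from $L^k$ to the
words over some alphabet. For a formula $\varphi$ whose free and bound
variables are among $x_1,\dots,x_k$, put
\[
  \sem\varphi=\{\code{\bar w}\mid \bar w\in L^k,\
  \cS_L\models\varphi(\bar w)\}\,.
\]
We call the map a \emph{regular coding} of $L^k$ if
\begin{enumerate}
\item[(a)] $\sem\varphi$ is effectively regular for every atomic
  formula $\varphi$, and
\item[(b)] for each $i$, there is a non-expanding homomorphism $h_i$
  such that $h_i(\code{\bar v})=h_i(\code{\bar w})$ holds exactly if
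  $v_j=w_j$ for all $j\ne i$.
\end{enumerate}
The next proof is the usual induction for automatic
structures~\cite{KhoN95,BluG00}, which was extended to modulo counting
in~\cite{KhoRS04}.

\begin{lemma}\label{L-coding}
  Given a regular coding of $L^k$, the language $\sem\varphi$ is
  effectively regular for every $\CMOD$-formula $\varphi$ with
  variables among $x_1,\dots,x_k$. In particular, the truth of such
  sentences in $\cS_L$ is decidable.
\end{lemma}

\begin{proof}
  The set $D=\sem{x_1\in\Sigma^*}$ of all codes is regular by~(a). We
  have $\sem{\lnot\varphi}=D\setminus\sem\varphi$ and
  $\sem{\varphi\land\psi}=\sem\varphi\cap\sem\psi$. By~(b), the words in
  $\sem\varphi$ with the same $h_i$-image as $\code{\bar w}$ correspond
  bijectively to the values of $x_i$ that satisfy $\varphi$ when the
  other variables are fixed as in $\bar w$. Hence
  \[
    \sem{\exists^Cx_i\,\varphi}
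    =D\cap h_i^{-1}\bigl(\{u\mid |\sem\varphi\cap h_i^{-1}(u)|\in C\}\bigr)\,,
  \]
  and Lemma~\ref{L-count} completes the induction. A sentence $\varphi$
  is true iff $\sem\varphi\ne\emptyset$.
\end{proof}

\subsection{Bounded context-free languages}

The first half of the following lemma is
classical~\cite{GinS64} and is also the starting point in~\cite{KusZ19}.

\begin{lemma}\label{L-Presburger}
  For words $w_1,\dots,w_n$ and $\bar m\in\bN^n$, let
  $g(\bar m)=w_1^{m_1}\cdots w_n^{m_n}$. The following are effectively
  Presburger sets:
  \begin{enumerate}
  \item $g^{-1}(K)$, for every context-free language $K$;
  \item $\{(\bar m,\bar m')\mid g(\bar m)\subword g(\bar m')\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $h$ be the homomorphism sending a new letter $a_i$ to $w_i$, for
  $1\le i\le n$. The first claim is Parikh's theorem for the
  context-free language $h^{-1}(K)\cap a_1^*\cdots a_n^*$.

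  With a new letter $\#$, the grammar $S\to aSa\mid Sa\mid\#$
  ($a\in\Sigma$) generates $\{u\#v^\rev\mid u\subword v\}$, where
  $v^\rev$ is the reversal of $v$. Apply the first claim to this
  language and the words $w_1,\dots,w_n,\#,w_n^\rev,\dots,w_1^\rev$.
  Setting the exponent of $\#$ to $1$ gives the second claim.
\end{proof}

\begin{theorem}\label{T-bounded}
  If $L$ is bounded and context-free, then the $\CMOD$-theory of
  $\cS_L$ is decidable.
\end{theorem}

\begin{proof}
  Let $L\subseteq w_1^*\cdots w_n^*$, and let $g$ be as above. Represent
  each $w\in L$ by the lexicographically least tuple in $g^{-1}(w)$.
  Since equality is mutual $\subword$, these representatives form a
  Presburger set by Lemma~\ref{L-Presburger}.

  Given a sentence with $k$ variables, code an element of $L^k$ by
  $\bin(\bar m_1,\dots,\bar m_k)$, where $\bar m_i$ represents its
  $i$th entry. Every atomic formula defines a Presburger set of such
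  tuples. This follows from Lemma~\ref{L-Presburger} and, for $\cover$,
  from $|g(\bar m)|=\sum_jm_j|w_j|$. Thus B\"uchi's theorem gives~(a).
  For~(b), let $h_i$ remove the $n$ rows of $\bar m_i$ and erase the
  columns in which no digit remains. Its value on a code is $\bin$ of
  the remaining tuples. Now apply Lemma~\ref{L-coding}.
\end{proof}

\section{The $\CMOD^2$-theory with regular predicates}\label{S-two}

By Lemma~\ref{L-coding}, all we need is a regular coding of pairs. Its
alphabet $\Gamma$ consists of the \emph{columns} $(a,b)$,
$(\varepsilon,b)$, and $(a,\varepsilon)$ for $a,b\in\Sigma$. The two
projections $\pi_1,\pi_2\colon\Gamma^*\to\Sigma^*$ are non-expanding.
To obtain the code $\code{u,v}$, apply the following rule until both
words are empty, and record the letters removed in each step as one
column.
\begin{quote}
  If the two words have the same length or the same first letter,
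  remove the first letter of both. Otherwise, remove the first letter
  of the longer word.
\end{quote}
For example,
\[
  \code{ab,baab}=(\varepsilon,b)(a,a)(\varepsilon,a)(b,b)
  \quad\text{and}\quad
  \code{aba,aabb}=(a,a)(\varepsilon,a)(b,b)(a,b)\,.
\]
The projections of $\code{u,v}$ are $u$ and $v$, so the coding is
injective. Let $E=\{(a,a)\mid a\in\Sigma\}$ and
$I=\{(\varepsilon,b)\mid b\in\Sigma\}$.

\begin{lemma}\label{L-pairs}
  The set $D=\{\code{u,v}\mid u,v\in\Sigma^*\}$ is regular. Moreover,
  $u\subword v$ iff $\code{u,v}\in(E\cup I)^*$.
\end{lemma}

\begin{proof}
  The empty word is a code. By the rule, a word $cw$ with $c\in\Gamma$
  is a code iff $w$ is a code, say $w=\code{u,v}$, and one of the
  following holds:
  \begin{itemize}
  \item $c=(a,b)$, and $a=b$ or $|u|=|v|$;
  \item $c=(\varepsilon,b)$, $|u|\le|v|$, and $u$ does not begin with $b$;
  \item $c=(a,\varepsilon)$, $|u|\ge|v|$, and $v$ does not begin with $a$.
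  \end{itemize}
  To check this, one only needs the first letters of $u$ and $v$ (if
  any) and the sign of $|v|-|u|$. A finite automaton reading from right
  to left can maintain these data, since the new sign is unchanged,
  positive, or negative in the three respective cases. So $D$ is
  regular.

  If $\code{u,v}\in(E\cup I)^*$, then $u$ results from $v$ by deleting
  the letters in the columns from $I$. Conversely, let
  $u\subword v\ne\varepsilon$. If $u=au'$ and $v=av'$, then the first
  column is $(a,a)$, and $u'\subword v'$. Otherwise, $v=bv'$ and $u$
  does not begin with $b$. Then $u\subword v'$, so $v$ is the longer
  word and the first column is $(\varepsilon,b)$. In both cases,
  induction on $|v|$ applies to the remaining pair.
\end{proof}

\begin{theorem}\label{T-two}
  If $L$ is regular, then the $\CMOD^2$-theory of $\cS_L$ is decidable.
  Moreover, each $\CMOD^2$-formula $\varphi(x)$ defines an effectively
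  regular language.
\end{theorem}

\begin{proof}
  The codes of pairs from $L^2$ form the regular language
  $D_L=D\cap\pi_1^{-1}(L)\cap\pi_2^{-1}(L)$. By Lemma~\ref{L-pairs},
  \begin{align*}
    \sem{x\in K}&=D_L\cap\pi_1^{-1}(K)\,,\\
    \sem{x\subword y}&=D_L\cap(E\cup I)^*\,,\\
    \sem{x\cover y}&=D_L\cap E^*IE^*\,.
  \end{align*}
  As the rule is symmetric, exchanging $x$ and $y$ just exchanges the
  entries of each column. This proves~(a), and (b) holds with
  $h_1=\pi_2$ and $h_2=\pi_1$. Hence Lemma~\ref{L-coding} applies. The
  language defined by $\varphi(x)$ is $\pi_1(\sem\varphi)$.
\end{proof}

\begin{remark}
  The same proof works if the prefix order and the relation $|u|\le|v|$
  are added to $\cS_L$. The former corresponds to the codes in
  $E^*I^*$, the latter to the codes without any column
  $(a,\varepsilon)$.
\end{remark}

\section{The $\Sigma_1$-theory}

We turn to existential sentences with any number of variables. As
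in~\cite{Kus06,KusZ19}, decidability follows from an embedding
property, which we prove afterwards.

\begin{theorem}\label{T-existential}
  If $L$ is regular, then the $\Sigma_1$-theory of $(L,\subword)$ is
  decidable.
\end{theorem}

\begin{proof}
  Theorem~\ref{T-bounded} covers bounded languages. If $L$ is
  unbounded, then $(L,\subword)$ contains a copy of every finite
  partial order, by Proposition~\ref{P-embed} below. So a
  quantifier-free formula with $n$ variables is satisfiable in
  $(L,\subword)$ iff it is satisfiable in one of the finitely many
  partial orders with at most $n$ elements.
\end{proof}

All the combinatorics is in the next lemma. We order $\{0,1\}^m$
componentwise.

\begin{lemma}\label{L-anchor}
  Let $u\ne v$ be words of equal length, $m\ge1$, and $d\ge m|u|$. Put
  \[
    z=u^{2d}v
    \qquad\text{and}\qquad
    f(t)=u^{t_1}z^{d+1}\,u^{t_2}z^{d+1}\cdots u^{t_m}z^{d+1}
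    \quad\text{for }t\in\{0,1\}^m.
  \]
  If, for some words $x,y,y'$, the word $xf(s)y'$ results from $xf(t)y$
  by deleting at most $d$ letters, then $s\le t$.
\end{lemma}

\begin{proof}
  In any word, distinct occurrences of $z$ as a factor start more than
  $2d$ positions apart. Otherwise, $z$ would have a period $p$ with
  $1\le p\le2d$, and hence also the period $p|u|$. Its last block $v$
  would then equal the block $p$ places further left, which is $u$.

  Let $1\le i\le m$. In the $i$th factor $z^{d+1}$ of $f(t)$, some copy
  of $z$ loses no letter. Suppose that it starts at position $r_i$ of
  $xf(t)y$ and that $\delta_i\in[0,d]$ letters are deleted to its left.
  Then $z$ occurs in $xf(s)y'$ at position $r_i-\delta_i$. By the
  definition of $f$, the corresponding copy of $z$ in $xf(s)y'$ starts
  at position $r_i-e_i$, where
  \[
    e_i=|u|\cdot\sum_{j\le i}(t_j-s_j)\in[-d,d]\,.
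  \]
  These two occurrences are at most $2d$ positions apart, so
  $e_i=\delta_i$. Since $0\le\delta_1\le\dots\le\delta_m$, every
  difference $t_i-s_i$ is non-negative.
\end{proof}

\begin{proposition}\label{P-embed}
  If $L$ is regular and unbounded, then every finite partial order
  embeds into $(L,\subword)$.
\end{proposition}

\begin{proof}
  We begin with a standard observation on a trim deterministic
  automaton for $L$. Suppose that each state has at most one outgoing
  transition that lies on a cycle. Then each strongly connected
  component is a simple cycle or a single state. So $L$ is a finite
  union of languages $w_0p_1^*w_1\cdots p_r^*w_r$ and thus bounded, a
  contradiction. Hence some state lies on two cycles whose labels $p$
  and $q$ begin with different letters. The words $u=pq$ and $v=qp$ are
  distinct and of equal length, and $x\{u,v\}^*y\subseteq L$ for some
  words $x$ and $y$.

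  Take $f$ from Lemma~\ref{L-anchor} with $d=m|u|$. The map
  $t\mapsto xf(t)y$ from $\{0,1\}^m$ to $L$ is monotone, and the lengths
  of its values differ by at most $d$. By the lemma, it is an order
  embedding. Finally, a partial order with $m$ elements embeds into
  $\{0,1\}^m$: send each element to the characteristic vector of its
  downward closure.
\end{proof}

\begin{remark}
  Proposition~\ref{P-embed}, and with it Theorem~\ref{T-existential},
  holds for all context-free languages. Take a grammar for $L$ with
  start symbol $S$ and without useless nonterminals. If $L$ is
  unbounded, a theorem of Ginsburg and Spanier~\cite{GinS64} provides a
  nonterminal $A$ and terminal words with $A\Rightarrow^*pAp'$ and
  $A\Rightarrow^*qAq'$ such that $pq\ne qp$ or $p'q'\ne q'p'$. Reversal
  preserves $\subword$, so we may assume $pq\ne qp$. With $u=pq$,
  $u'=q'p'$, $v=qp$, and $v'=p'q'$, we have $A\Rightarrow^*uAu'$ and
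  $A\Rightarrow^*vAv'$. Choose terminal words with $S\Rightarrow^*xAy$
  and $A\Rightarrow^*w$, and take $f$ with $d=m|uu'|$.

  By definition, $f(t)$ is a product of factors $u$ and $v$. Let
  $f'(t)$ be the product of the corresponding factors $u'$ and $v'$ in
  reverse order. Then $t\mapsto xf(t)\,w\,f'(t)y$ is a monotone map into
  $L$, and the lengths of its values differ by at most $d$. By
  Lemma~\ref{L-anchor}, it is an order embedding.
\end{remark}

\section{The $\Sigma_1$-theory with constants}

With constants, some hypothesis beyond regularity is
necessary~\cite{HalSZ17}. We use the one from~\cite{KusZ19}. Say that
\emph{every letter is frequent in $L$} if there is a real number $c>0$
such that all but finitely many $w\in L$ satisfy $|w|_a>c|w|$ for all
$a\in\Sigma$. Under this hypothesis, constants cannot distinguish long
words.

\begin{lemma}\label{L-long}
  Let $L$ be accepted by a trim automaton with $r$ states, and let
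  every letter be frequent in $L$. Then each word of length at most
  $\ell$ is a proper subword of each $w\in L$ with $|w|\ge r(\ell+1)$.
\end{lemma}

\begin{proof}
  The label $p\ne\varepsilon$ of a cycle contains every letter.
  Otherwise, some letter would occur a bounded number of times in the
  words of an infinite set $xp^*y\subseteq L$. Every path of length $r$
  contains a cycle. So $w$ has $\ell+1$ disjoint factors that each
  contain every letter.
\end{proof}

\begin{theorem}\label{T-constants}
  If $L$ is regular and every letter is frequent in $L$, then the
  $\Sigma_1$-theory of $(L,\subword,(w)_{w\in L})$ is decidable.
\end{theorem}

\begin{proof}
  Again, Theorem~\ref{T-bounded} covers the bounded case, so let $L$ be
  unbounded. We decide the satisfiability of a quantifier-free formula
  $\psi(x_1,\dots,x_n)$ by recursion on $n$. For $n=0$, we evaluate
  $\psi$. Otherwise, let $\ell$ bound the lengths of the constants in
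  $\psi$, let $r$ be as in Lemma~\ref{L-long}, and compute the finite
  set $F=\{w\in L\mid|w|<r(\ell+1)\}$.

  To detect solutions in which some variable takes a value in $F$, try
  each variable and each such value, substitute it as a constant, and
  recurse.

  It remains to detect solutions with all values in $L\setminus F$.
  For these and any constant $w$ of $\psi$, Lemma~\ref{L-long} makes
  $w\subword x_i$ true, and both $x_i\subword w$ and $x_i=w$ false.
  Inserting these truth values and evaluating the atomic formulas
  without variables turns $\psi$ into a formula $\psi'$ without
  constants. Every finite partial order embeds into $L\setminus F$: by
  Proposition~\ref{P-embed}, the disjoint union of $|F|+1$ copies of it
  embeds into $L$, and one copy avoids $F$. So $\psi'$ has a solution in
  $L\setminus F$ iff it has one in a partial order with at most $n$
  elements, which we can check.
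\end{proof}

\section*{Open questions}

Each application of Lemma~\ref{L-count} may enlarge the automaton
exponentially, so our proofs of Theorems~\ref{T-bounded}
and~\ref{T-two} give no elementary complexity bound. It would be
interesting to know whether the coding of Section~\ref{S-two} helps to
extend the bounds of~\cite{KarS19,KusS20} to the cover relation and to
modulo counting. We have also not addressed the question
from~\cite{KusZ19} of exactly which regular languages have a decidable
$\Sigma_1$-theory with constants.

\end{document}
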